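\documentclass[pre,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Single-node dynamics as an exact gauge of the network degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity of a node's signal is known to correlate with its degree in weakly coupled networks. We prove that two statistics of that signal determine the degree exactly, for all nodes of an arbitrary graph. The units may be deterministic expanding circle maps or noisy smooth flows on a torus. With coupling $d/K$ per link, where $K$ is the largest degree, the allowed range of $d$ does not depend on the graph. Records of length $O((K/d)^2\log N)$ suffice for $N$ nodes. For noisy flows this length is optimal, even among methods that use all cross-correlations. We also prove that a single nondegenerate complexity measure ranks all nodes correctly when the unit has a reflection symmetry, and that otherwise it can misorder hubs whose degrees differ by a multiple of $dK$. In an explicit chaotic example, ordinal patterns of length three give the whole degree sequence.
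\end{abstract}
\maketitle

\section{Introduction}

A dynamical unit placed in a network is altered by its neighbors well before it synchronizes with them. This raises the hope of learning structure from one signal at a time. Tlaie {\it et al.} \cite{Tlaie} found, in simulations and electronic circuits, that the ordinal statistical complexity of a node falls with its degree, and proposed it as a proxy for the degree distribution. Related degree dependence was later reported in neuronal and other oscillator networks \cite{Cultured,Minati}, and the simulations of Ref.~\cite{Letellier} suggested that no other structural feature matters. With a calibrated ordinal transition entropy, Almendral {\it et al.} \cite{Almendral} placed 91\% of the nodes of small circuit networks within one unit of their true degree. Another line of work fits effective equations to the data, and has recovered degree distributions and links in numerical tests \cite{Eroglu,Topal,He}.

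The mathematical basis of these observations is mean-field reduction. Pereira, van Strien and Tanzi \cite{PvST} and Bian, Lamb and Pereira \cite{Bian} proved that hubs of suitably heterogeneous networks follow a degree-dependent map, up to small fluctuations. In the infinite dense limit of coupled expanding maps, Maquera \cite{Maquera} showed that the first-order response of a node is proportional to its degree, and that the degrees of its neighbors enter at second order. Finite systems have been compared quantitatively with independent units by Ekstroem, Tanzi and Tenaglia \cite{ETT} for expanding maps, and by Lacker, Yeung and Zhou \cite{LYZ} for diffusions on general graphs. To our knowledge, none of these works proves that an integer degree can be read from a single node.

The difficulty is one of resolution. If each link has strength $d/K$, with $K$ the largest degree, one more link changes the statistics of a node by about $d/K$. The input to a hub fluctuates by about $d/\sqrt K$, and second-order effects have size $d^2$. Both exceed $d/K$ in a large network. Even an error of order $1/K$, as obtained in Ref.~\cite{LYZ}, is comparable to the signal unless its dependence on $d$ is controlled.

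Here we show that the network acts on the statistics of a node through only two numbers, up to an error $O(d^2/K)$. One of them is the degree. The error is smaller than the effect of one link by a factor $d$, on every graph and for leaves and hubs alike. This turns the proxy of Ref.~\cite{Tlaie} into an exact measurement.

\section{Model\label{sec:model}}

Take any simple undirected graph on $N$ nodes, with adjacency matrix $(a_{ij})$, degrees $k_i$ and $K=\max_i k_i\ge1$. As in Ref.~\cite{Tlaie}, node $i$ receives the diffusive input
\begin{equation}
u_i(x)=\frac dK\sum_j a_{ij}\,[h(x_j)-h(x_i)],
\end{equation}
where $h$ is a smooth real function and $d>0$. Smooth means $C^\infty$. We treat two kinds of units.

{\it (A) Chaotic maps.} Each $x_i$ lies on the circle $\mathbb R/\mathbb Z$, $f$ is any smooth circle map with $\min|f'|>1$, and
\begin{equation}\label{map}
x_i(t+1)=f(x_i(t))+u_i(x(t)) \pmod 1 .
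\end{equation}

{\it (B) Stochastic flows.} Each $x_i$ lies on a flat torus of any dimension, $f$ is any smooth vector field, and
\begin{equation}\label{flow}
\dd x_i=[f(x_i)+u_i(x)\,e]\,\dd t+\sigma\,\dd B_i .
\end{equation}
The unit vector $e$ selects the coupled variable, the $B_i$ are independent Brownian motions, and $\sigma>0$ is arbitrary. The R\"ossler and Lorenz networks of Ref.~\cite{Tlaie} take this form once noise is added and $f,h$ are made periodic outside a large box.

Brackets $\langle\cdot\rangle$ denote the stationary law of the network, from which all records are drawn. In case (A) this is the absolutely continuous invariant law, which exists and is unique for small $d$. Adding a constant to $h$ does not change the model, so we assume that $h$ has zero mean for the isolated unit.

An {\it admissible statistic} $\Phi$ is a function of a short stretch of one node's signal, of the following type.
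\begin{itemize}
\item In case (A), $\Phi$ is either a smooth function of $(x_i(t),x_i(t+\tau))$, or the indicator of a rise $\psi(x_i(t+\tau))>\psi(x_i(t))$. In the second case the output $\psi$ is smooth and $\psi\circ f^\tau-\psi$ must have only simple zeros.
\item In case (B), $\Phi$ is any bounded measurable function of $x_i(t+t_1),\dots,x_i(t+t_D)$, for fixed $0=t_1<\dots<t_D$. Ordinal patterns of any length are included.
\end{itemize}
We write $p_i$ for the stationary mean of $\Phi$ at node $i$, and $\hat p_i$ for its average over $t=0,\dots,T-1$. A {\it score} $S_i$ is a smooth function of finitely many such means. The permutation entropy and the statistical complexity $\cC$ (see the Appendix) are scores, for patterns of length two in case (A) and of any length in case (B).

The {\it reduced unit} is a single unit whose input is $\beta-\alpha h(x)$, with constant $\alpha$ and $\beta$. Let $P(\alpha,\beta)$ and $\mu(\alpha,\beta)$ be the stationary means of $\Phi$ and $h$ for this unit. They are smooth near the origin and do not involve the graph. To node $i$ we attach
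\begin{equation}
\alpha_i=\frac{d\,k_i}{K},\qquad \beta_i=\frac dK\sum_j a_{ij}\langle h(x_j)\rangle ,
\end{equation}
and we set $\eps=d^2/K$ and $\chi=\partial_\alpha\mu(0,0)$. Positive constants $C,c,d_0$, and those implied by $O(\cdot)$, may change from line to line. They depend on the unit and on the chosen statistics, and {\it never on the graph, $N$, $K$, $d$ or $T$}.

The results are stated in Sec.~\ref{sec:results} and proved in Sec.~\ref{sec:proofs}. Section~\ref{sec:example} works out an ordinal example, and Sec.~\ref{sec:end} discusses the scope.

\section{Inference results\label{sec:results}}

\subsection{Exact degrees}

The basic estimate compares each node with its reduced unit.

\begin{theorem}\label{t1}
In cases (A) and (B), for every admissible statistic there is $d_0$ such that, for $d\le d_0$, every graph and every node,
\begin{gather}
|p_i-P(\alpha_i,\beta_i)|\le C\,d^2/K,\label{law}\\
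\Pr\big(|\hat p_i-p_i|>r+C/T\big)\le 2e^{-cTr^2}\qquad(r>0),\label{conc}\\
\beta_i=[\chi+O(d)]\,\frac{d^2}{K^2}\sum_j a_{ij}k_j .\label{beta}
\end{gather}
\end{theorem}

Everything about the graph other than $k_i$ enters through $\beta_i$, and a second measurement eliminates it. Call two admissible statistics a {\it resolving pair} if $P=(P_1,P_2)$ has an invertible Jacobian at the origin. Fix a closed disc about the origin on which $|P(v)-P(v')|\ge c|v-v'|$. Let $(\hat\alpha_i,\hat\beta_i)$ minimize $|\hat p_i-P|$ on this disc, and let $\hat k_i$ be the integer nearest to $K\hat\alpha_i/d$. This estimate uses the record of node $i$, the calibration $P$ of one unit, and the link strength $d/K$.

\begin{theorem}\label{t2}
In cases (A) and (B), a resolving pair exists whenever $h$ is not constant. For any resolving pair there is $d_0$ with the following property. On every graph, if $d\le d_0$, $0<\zeta<1$ and
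\begin{equation}\label{T}
T\ge C\,(K/d)^2\log(N/\zeta),
\end{equation}
then with probability at least $1-\zeta$ one has $\hat k_i=k_i$ for all $i$.
\end{theorem}

For stochastic flows, discarding the correlations between nodes costs at most a constant factor in the worst-case record length.

\begin{theorem}\label{t3}
In case (B) there are $c,N_0,d_0$ such that the following holds for $d\le d_0$, $N\ge\max(N_0,2K+2)$ and $T\le c(K/d)^2\log N$. Consider any estimator of $(k_1,\dots,k_N)$ based on the joint trajectory of all nodes over $[0,T]$. On some graph with $N$ nodes and largest degree $K$, it errs with probability at least $1/2$.
\end{theorem}

\subsection{Ranking by a single complexity}

We can now decide when one score is enough, as proposed in Ref.~\cite{Tlaie}. Let $s(\alpha,\beta)$ be the score of the reduced unit, and $s_\alpha,s_\beta$ its partial derivatives at the origin. Call the unit {\it symmetric} if a sign change $J$ of some coordinates satisfies $f(Jx)=Jf(x)$, $h(Jx)=-h(x)$ and $Je=-e$. In case (A) this means that $f$ and $h$ are odd. The Lorenz system coupled through $y$ is symmetric, if it is made periodic in a symmetric way.

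\begin{theorem}\label{t4}
Suppose $s_\alpha\ne0$, and let $d\le d_0$.

(a) If the unit is symmetric, then on every graph
\begin{equation}\label{rank}
k_i>k_j\quad\Longrightarrow\quad \frac{S_i-S_j}{s_\alpha}\ge\frac{d}{4K}\,(k_i-k_j).
\end{equation}
Under condition (\ref{T}), the measured scores order all pairs of unequal degree in the same way, with probability at least $1-\zeta$.

(b) If instead $s_\beta\chi\ne0$, then for all sufficiently large $K$ there is a graph with two nodes such that $k_i-k_j=\lfloor c\,dK\rfloor\ge1$ but $(S_i-S_j)/s_\alpha<0$.
\end{theorem}

The ranking in (a) needs no calibration beyond the sign of $s_\alpha$. The failure in (b) concerns stationary scores, so longer records cannot repair it. Its cause is Eq.~(\ref{beta}), the finite-graph form of the neighbor-degree term found in Ref.~\cite{Maquera}.

\section{Analytical derivation\label{sec:proofs}}

We use four standard facts, (F1)--(F4), stated in the Appendix. For a function $\varphi$ of the network state, put
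\[
\delta_l\varphi=\sup|\nabla_l\varphi|,\qquad [\varphi]=\sum_l\delta_l\varphi,\qquad [\varphi]_a=\sum_{l\ne a}\delta_l\varphi .
\]
We write $\delta\varphi$ for the vector $(\delta_l\varphi)$, and compare vectors entrywise. For an array of functions $A_{i_1\dots i_r}$, let $\|A\|$ be the largest value of $\sum\sup|A_{i_1\dots i_r}|$ when any one index is fixed and the others are summed. For a matrix this is the largest row or column sum. In particular $W=(a_{ij}/K)$ has $\|W\|\le1$.

Fix a node $i$. Its input is $u_i=\beta_i-\alpha_ih(x_i)+\xi$, where $\xi=(d/K)\sum_ja_{ij}[h(x_j)-\langle h(x_j)\rangle]$ satisfies
\begin{equation}\label{xi}
\langle\xi\rangle=0,\qquad \delta_i\xi=0,\qquad \max_l\delta_l\xi\le Cd/K,\qquad[\xi]\le Cd .
\end{equation}
We will show that both the variance of $\xi$ and its correlation with node $i$ are $O(\eps)$. The next two subsections prove Eqs.~(\ref{law}) and (\ref{conc}), and the third proves the remaining statements.

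\subsection{Chaotic dynamics}

Let $F$ be the network map (\ref{map}) and $L\varphi(y)=\sum_{F(x)=y}\varphi(x)/|\det DF(x)|$ its transfer operator. For a circle map $g$ we write $L_g$ for the transfer operator and $\pi_g$ for the invariant density. The strategy of propagating a class of weakly dependent densities comes from Ref.~\cite{ETT}. Gibbs-measure methods for coupled maps go back to Ref.~\cite{BS}.

{\it Step 1: regularity independent of the graph.} Call an array built from $F$ {\it local} if two conditions hold. At $d=0$ it vanishes unless all indices agree, and its $i$th diagonal entry is a fixed smooth function of $x_i$. For $d>0$ it differs from that array by at most $Cd$ in norm.

The norm is submultiplicative for products of two arrays that share an index. It does not increase when two indices are identified, or when an index is summed and another remains free. These operations therefore preserve locality, and so does composition with $F$.

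The derivative arrays of $F$ are local because $\|W\|\le1$. A Neumann series shows that $(DF)^{-1}$ is local, with norm at most some $\vartheta<1$ for small $d$. Now use the chain rule and the identities
\[
\partial_jA^{-1}=-A^{-1}(\partial_jA)A^{-1},\qquad \partial_j\log|\det A|=\operatorname{tr}(A^{-1}\partial_jA).
\]
They show that, for fixed $n$, the derivative arrays of any fixed positive order of $F^n$, of its inverse branches and of $\log|\det DF^n|$ are local. The map $F$ is expanding, so by (F1) it has a smooth invariant density $\rho=\lim_tL^t1$.

Put $G=(DF^n)^{-1}$, so that $\|G\|\le\vartheta^n$. With $X_a=\sum_kG_{ka}\partial_k$ and $c_a=-X_a\log|\det DF^n|$, differentiation along inverse branches gives
\begin{equation}\label{comm}
\partial_aL^n\varphi=L^n(X_a+c_a)\varphi .
\end{equation}
For $\varphi>0$ let $\Lambda_r(\varphi)=\max_{a_1,\dots,a_r}\sup|\partial_{a_1}\cdots\partial_{a_r}\varphi|/\varphi$. Apply Eq.~(\ref{comm}) $r$ times with $n=1$. The top-order term carries $r$ factors $G$. The other coefficients are products of local arrays, each containing one of the fixed indices $a_q$, so their sums are bounded. Hence
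\[
\Lambda_r(L\varphi)\le\vartheta^r\Lambda_r(\varphi)+C\Big(1+\sum_{1\le q<r}\Lambda_q(\varphi)\Big).
\]
By induction on $r$, there is a constant $\Lambda$ with
\begin{equation}\label{reg}
\Lambda_r(L^t1)\le\Lambda,\qquad\Lambda_r(\rho)\le\Lambda\qquad(r\le3,\ t\ge0).
\end{equation}

{\it Step 2: weak dependence.} For $v>0$ define $M(v)_{kl}=\sup|\partial_k\partial_l\log v|$ for $k\ne l$, and $M(v)_{kk}=0$.

\begin{lemma}\label{l1}
There is $n$ such that, for small $d$, $\|M(\rho)\|\le Cd$ and the operator $\cP\varphi=L^n(\rho\varphi)/\rho$ satisfies
\begin{equation}\label{contr}
[\cP\varphi]\le\tfrac12[\varphi],\qquad[\cP\varphi]_a\le\tfrac12[\varphi]_a+Cd\,[\varphi].
\end{equation}
\end{lemma}

\begin{proof}
We begin with one circle. Let $Q=L_f^n$, and let $v>0$ satisfy $|v'|\le(2\Lambda+1)v$. For $n$ large, independently of $v$ and $\varphi$,
\begin{equation}\label{one}
\sup\big|\big(Q(v\varphi)/Qv\big)'\big|\le\tfrac18\sup|\varphi'| .
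\end{equation}
To see this, normalize $\int v=1$ and subtract a constant from $\varphi$ so that $\int v\varphi=0$. Then $\|v\varphi\|_{C^1}\le C\sup|\varphi'|$, and (F2) gives $\|Q(v\varphi)\|_{C^1}\le C\theta^n\sup|\varphi'|$. It also gives $Qv\ge c$ and $\|Qv\|_{C^1}\le C$ for large $n$. This proves Eq.~(\ref{one}), and we fix $n$.

Next consider uncoupled circles. Let $Q_B$ apply $Q$ to each coordinate in a set $B$, and let $\mathbf Q$ apply it to all of them. Suppose that $\Lambda_1(v)\le2\Lambda+1$ and that $M=M(v)$ has $\|M\|\le1/2$. We claim that
\begin{equation}\label{prod}
\delta\big(\mathbf Q(v\varphi)/\mathbf Qv\big)\le\tfrac18(I-M)^{-1}\delta\varphi,\qquad\|M(\mathbf Qv)\|\le\tfrac1{32}\|M\| .
\end{equation}
Fix $j$ and let $B$ contain all other coordinates. The function $\tilde\varphi=Q_B(v\varphi)/Q_Bv$ is an average of $\varphi$ over preimages, with weights proportional to $v$ times a product measure. So $\partial_j\tilde\varphi$ is the average of $\partial_j\varphi$ plus $\Cov(\partial_j\log v,\varphi)$. By (F3),
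\[
\delta_j\tilde\varphi\le\big(\delta\varphi+M(I-M)^{-1}\delta\varphi\big)_j=\big((I-M)^{-1}\delta\varphi\big)_j .
\]
Also $|\partial_j\log Q_Bv|\le2\Lambda+1$, since this derivative is an average of $\partial_j\log v$. Equation (\ref{one}) in coordinate $j$ now gives the first claim.

For the second claim, freeze a coordinate $k$ and let $B$ contain the others. The first claim, applied on $B$ with $\varphi=\partial_k\log v$, gives $|\partial_j\partial_k\log Q_Bv|\le\frac18((I-M)^{-1}M)_{jk}$. Equation (\ref{one}) in coordinate $k$, with weight $Q_Bv$ and function $\partial_j\log Q_Bv$, gains another factor $1/8$. Since $\|(I-M)^{-1}\|\le2$, the claim follows.

Finally we restore the coupling. Lift to $\mathbb R^N$, let $f$ act coordinatewise, and put $\Psi=f^{-n}\circ F^n$. This descends to a diffeomorphism of the torus, and
\[
L^n\varphi=\mathbf Q\Psi_*\varphi,\qquad\Psi_*\varphi=(\varphi/\det D\Psi)\circ\Psi^{-1}.
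\]
At $d=0$ the map $\Psi$ is the identity. By locality, the first two derivative arrays of $\Psi^{-1}-\mathrm{id}$ and of $\log\det D\Psi$ have norm at most $Cd$. Suppose that $\varphi$ obeys the bounds (\ref{reg}) and $\|M(\varphi)\|\le1$. The Hessian of $\log\varphi$ then has bounded norm, and for small $d$ the chain rule gives
\[
\Lambda_1(\Psi_*\varphi)\le2\Lambda+1,\qquad\|M(\Psi_*\varphi)\|\le\|M(\varphi)\|+C_1d .
\]
Take $2C_1d\le1/2$. By Eq.~(\ref{prod}), the bound $\|M\|\le C_1d$ passes from $L^t1$ to $L^{t+n}1$. It holds at $t=0$, and so it holds for $\rho$.

The first claim in Eq.~(\ref{prod}), with $v=\Psi_*\rho$ and the function $\varphi\circ\Psi^{-1}$, now gives $\delta(\cP\varphi)\le(\frac18I+E)\delta\varphi$ with $\|E\|\le Cd$. Summing entries gives Eq.~(\ref{contr}).
\end{proof}

We need one more derivative. Put $b_a=\partial_a\rho/\rho$ and $b_{aa'}=\partial_a\partial_{a'}\rho/\rho$.

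\begin{lemma}\label{l2}
For every $a$, $[b_a]_a\le Cd$ and $[b_{aa}]_a\le Cd$.
\end{lemma}

\begin{proof}
The first bound restates $\|M(\rho)\|\le Cd$. With Eq.~(\ref{reg}) it also gives $[b_a]\le C$. Using Eq.~(\ref{comm}) twice on $\rho=L^n\rho$, we find
\begin{gather*}
b_{aa'}=\cP\Big(\sum_{k,l}G_{ka}G_{la'}b_{kl}+Z_{aa'}\Big),\\
Z_{aa'}=\sum_k\big(X_{a'}G_{ka}+c_{a'}G_{ka}+c_aG_{ka'}\big)b_k+X_{a'}c_a+c_ac_{a'} .
\end{gather*}
Locality and the product rule give $[Z_{aa'}]\le C$. The number $Y=\max_{k,l}[b_{kl}]$ is finite, and Eq.~(\ref{contr}) with $\|G\|\le1$ gives $Y\le\frac12(Y+C)$. Thus $Y\le C$.

Now set $a'=a$ and differentiate the argument of $\cP$ in a direction $j\ne a$. One term is $G_{aa}^2\partial_jb_{aa}$. Every other term contains either $\partial_jb_a$ or an off-diagonal entry of a local array. Summed over $j\ne a$, these other terms contribute at most $Cd(1+Y)$. Equation (\ref{contr}) therefore gives $[b_{aa}]_a\le\frac12[b_{aa}]_a+Cd$.
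\end{proof}

{\it Step 3: the density of one node.} In Steps 3 and 4 we write the state as $(x,z)$, where $x$ is the coordinate of node $i$, and put $\rho_i(x)=\int\rho\,\dd z$. By Eq.~(\ref{reg}), changing $x$ changes $\rho$ by a bounded factor, and $c\le\rho_i\le C$.

Let $\Xi(z)$ satisfy $|\langle\Xi\rangle|\le C\eps$, $\max_l\delta_l\Xi\le Cd/K$ and $[\Xi]\le Cd$. We claim that $w(x)=\int\Xi\rho\,\dd z$ obeys
\begin{equation}\label{cond}
\|w\|_{C^2}\le C\eps,\qquad\sup_x\int\Xi^2\rho\,\dd z\le C\eps .
\end{equation}
Apply (F3) to the law of $z$ given $x$. For any $\varphi$ it gives $|\Cov(\Xi,\varphi\mid x)|\le C(d/K)[\varphi]_i$. By Lemma~\ref{l2}, this is $O(\eps)$ for $\varphi=\Xi$, $b_i$ and $b_{ii}$. The conditional mean $\langle\Xi\mid x\rangle$ has derivative $\Cov(\Xi,b_i\mid x)$ and average $\langle\Xi\rangle$, so it is $O(\eps)$ everywhere. Since $w'=\rho_i\langle\Xi b_i\mid x\rangle$ and $w''=\rho_i\langle\Xi b_{ii}\mid x\rangle$, Eq.~(\ref{cond}) follows.

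Let $g=f-\alpha_ih+\beta_i$ and $\Theta(\cdot,z)=L_g\rho(\cdot,z)$. Node $i$ moves to $g(x)+\xi(z)$, so stationarity reads
\[
\rho_i(y)=\int\Theta(y-\xi(z),z)\,\dd z .
\]
The first three $y$-derivatives of $\Theta$ are bounded by $C\rho(0,z)$. Taylor's formula in $\xi$, and Eq.~(\ref{cond}) with $\Xi=\xi$, give
\[
\rho_i-L_g\rho_i=-(L_gw)'+R,\qquad\|R\|_{C^1}\le C\int\xi^2\rho(0,z)\,\dd z\le C\eps .
\]
Thus $\rho_i-L_g\rho_i$ is $O(\eps)$ in $C^1$, and its integral is zero. By (F2),
\begin{equation}\label{marg}
\|\rho_i-\pi_g\|_{C^1}\le\sum_{t\ge0}\|L_g^t(\rho_i-L_g\rho_i)\|_{C^1}\le C\eps .
\end{equation}

{\it Step 4: statistics with a lag.} For $0\le t<\tau$ let $\xi_t=\xi\circ F^t$, which has zero mean. Equation (\ref{xi}) and the locality of $DF^t$ give
\[
\max_l\delta_l\xi_t\le Cd/K,\qquad[\xi_t]\le Cd,\qquad\delta_i\xi_t\le C\eps .
\]
The last bound holds because only off-diagonal entries of $DF^t$ enter it. Hence $\Xi_t(z)=\xi_t(0,z)$ differs from $\xi_t$ by $O(\eps)$, and Eq.~(\ref{cond}) applies to it. Put $|\Xi|^2=\sum_t\Xi_t^2$. Iterating the equation of node $i$, we obtain
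\begin{equation}\label{lag}
(F^\tau)_i(x,z)=g^\tau(x)+\sum_t\gamma_t(x)\,\Xi_t(z)+O(\eps+|\Xi|^2),\qquad\gamma_t=(g^{\tau-1-t})'\circ g^{t+1}.
\end{equation}
For smooth $\Phi$, a Taylor expansion together with Eqs.~(\ref{cond}) and (\ref{marg}) proves Eq.~(\ref{law}).

For a rise, let $\Delta(x,z)=\psi((F^\tau)_i(x,z))-\psi(x)$ and $\Delta_0=\psi\circ g^\tau-\psi$. As functions of $x$, both are within $O(d)$ of $\psi\circ f^\tau-\psi$ in $C^1$, uniformly in $z$. Their zeros $r_q(z)$ and $r_q^0$ are therefore in one-to-one correspondence, with slopes bounded away from zero. Equation (\ref{lag}) first gives $|r_q-r_q^0|\le C(|\Xi|+\eps)$. Expanding about $r_q^0$ then gives
\[
r_q(z)-r_q^0=\sum_t\omega_{qt}\,\Xi_t(z)+O(\eps+|\Xi|^2),
\]
with bounded constants $\omega_{qt}$. The difference between $p_i$ and $\int_{\Delta_0>0}\rho_i$ is a signed sum over $q$ of the terms
\[
\int\dd z\int_{r_q^0}^{r_q(z)}\rho(x,z)\,\dd x=\int\rho(r_q^0,z)\Big[\sum_t\omega_{qt}\Xi_t+O(\eps+|\Xi|^2)\Big]\dd z .
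\]
Each is $O(\eps)$ by Eq.~(\ref{cond}). With Eq.~(\ref{marg}), this proves Eq.~(\ref{law}).

{\it Step 5: finite records.} Regard $\Phi$ as a function of the initial network state. If it is smooth, then $[\Phi]\le C$, and Eq.~(\ref{contr}) gives $\sup|\cP^q\Phi-p_i|\le C2^{-q}$.

If it is a rise, enclose it between smooth functions $\Phi_-\le\Phi\le\Phi_+$ of $\Delta$ that differ only where $|\Delta|\le r$ and satisfy $[\Phi_\pm]\le C/r$. The zeros of $\Delta$ are uniformly simple and the conditional density of node $i$ is bounded, so $\langle\Phi_+-\Phi_-\rangle\le Cr$. Positivity of $\cP$ gives $\sup|\cP^q\Phi-p_i|\le C(r+2^{-q}/r)$, and we take $r=2^{-q/2}$.

The operator $\cP_1\varphi=L(\rho\varphi)/\rho$ does not increase the sup norm, and $\cP_1^n=\cP$. In both cases, therefore, $v=\sum_{t\ge1}\cP_1^t(\Phi-p_i)$ is bounded by $C$. Following Gordin \cite{Gordin}, put $m=\Phi-p_i+v-v\circ F$. Then $\cP_1m=0$, so the $m\circ F^t$ are bounded reverse martingale differences. Their sum over $t<T$ differs from $T(\hat p_i-p_i)$ by at most $C$. The Azuma--Hoeffding inequality gives Eq.~(\ref{conc}).

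\subsection{Stochastic dynamics}

Let $V_t$ be the Markov semigroup of Eq.~(\ref{flow}), and let $\mathcal F_t$ denote the history of the network up to time $t$. Write $o_l(\varphi)$ for the oscillation of $\varphi$ in the coordinate $x_l$. Put $\kappa(t)=t^{-1/2}e^{-\gamma t}$, with $\gamma$ as in (F4).

\begin{lemma}\label{l3}
For small $d$ there are nonnegative matrices $E(t)$ with $\|E(t)\|\le Cd\,e^{-\gamma t/2}$ such that
\[
\delta(V_t\varphi)\le[C\kappa(t)I+E(t)]\,o(\varphi),\qquad\delta(V_t\varphi)\le[Ce^{-\gamma t}I+E(t)]\,\delta\varphi .
\]
\end{lemma}

\begin{proof}
Fix $l$ and subtract from the generator the operator
\[
R_l=u_l\,e\cdot\nabla_l+\frac dK\sum_ja_{jl}h(x_l)\,e\cdot\nabla_j .
\]
What remains generates a semigroup $\tilde V_t$ in which node $l$ is an isolated unit, independent of the others. Apply (F4), in coordinate $l$, to Duhamel's formula $V_t\varphi=\tilde V_t\varphi+\int_0^t\tilde V_{t-s}R_lV_s\varphi\,\dd s$. Doing so for every $l$ gives
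\[
\delta(V_t\varphi)\le C\kappa(t)\,o(\varphi)+Cd\int_0^t\kappa(t-s)\,(I+W)\,\delta(V_s\varphi)\,\dd s .
\]
The first term may be replaced by $Ce^{-\gamma t}\delta\varphi$. We iterate this inequality. The remainder tends to zero because, for a fixed network, $\delta(V_s\varphi)$ is bounded by a multiple of $s^{-1/2}$ near zero. The convolutions that appear are
\[
\kappa^{*(q+1)}(t)=\frac{\pi^{(q+1)/2}\,t^{(q-1)/2}e^{-\gamma t}}{\Gamma((q+1)/2)},\qquad(\kappa^{*q}*e^{-\gamma\,\cdot})(t)=\frac{(\pi t)^{q/2}e^{-\gamma t}}{\Gamma(q/2+1)} .
\]
Their matrix coefficients have norm at most $C(Cd)^q$. The sum over $q\ge1$ is at most $Cd(1+\sqrt t)\,e^{(Cd^2-\gamma)t}$, which proves the lemma.
\end{proof}

{\it Correlation with the input.} Let $s\le t_D$. Let $A$, with $|A|\le1$, be a function of $x_i(s)$ and of the samples $x_i(t_q)$ with $t_q<s$. We claim that
\begin{equation}\label{corr}
|\langle A\,\xi(x(s))\rangle|\le C\eps .
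\end{equation}
Regard $A_t=\langle A\mid\mathcal F_t\rangle$ as a function of $x(t)$, with the earlier samples as parameters. At each sampling time of $A$ we have $o_i(A_t)\le2$ and $\sum_{l\ne i}o_l(A_t)\le Cd$. Indeed, the sum vanishes at $t=s$, and Lemma~\ref{l3} carries the bound back through the at most $D$ earlier sampling times. The gap ending at $s$ may be short, but there the singular factor $\kappa$ multiplies zero. All other gaps are fixed.

For any other $t<s$, let $t^+$ be the next sampling time of $A$, and put $\tilde\kappa(t)=\kappa(t)+e^{-\gamma t/2}$. Lemma~\ref{l3} gives
\[
\delta_iA_t\le C\tilde\kappa(t^+-t),\qquad[A_t]_i\le Cd\,\tilde\kappa(t^+-t).
\]
For $\Xi_t=V_{s-t}\xi$, the same lemma and Eq.~(\ref{xi}) give $\delta_i\Xi_t\le C\eps$ and $\max_l\delta_l\Xi_t\le Cd/K$. Along the trajectory both $A_t$ and $\Xi_t$ are martingales, and $\Xi_t\to0$ as $t\to-\infty$. By the It\^o isometry,
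\[
\langle A\,\xi(x(s))\rangle=\sigma^2\int_{-\infty}^s\sum_l\langle\nabla_lA_t\cdot\nabla_l\Xi_t\rangle\,\dd t .
\]
The integrand is at most $C\eps\,\tilde\kappa(t^+-t)$ in modulus, and Eq.~(\ref{corr}) follows.

{\it Comparison with the reduced unit.} Our constants involve $\Phi$ only through $\sup|\Phi|$ and the sampling times, so by approximation we may take $\Phi$ smooth. Let $H_s$ be the expectation of $\Phi$ for the reduced unit with parameters $(\alpha_i,\beta_i)$, given its position at time $s$ and the samples already taken. Between sampling times, $H_s$ solves the backward equation of that unit. By (F4), $|\nabla H_s|\le C\kappa(t_q-s)$, where $t_q$ is the next sampling time, and $H_s\to P(\alpha_i,\beta_i)$ as $s\to-\infty$.

Evaluate $H_s$ along the true path of node $i$, whose drift exceeds the reduced one by $\xi e$. It\^o's formula gives
\[
p_i-P(\alpha_i,\beta_i)=\int_{-\infty}^{t_D}\big\langle\xi(x(s))\;e\cdot\nabla H_s\big\rangle\,\dd s .
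\]
By Eq.~(\ref{corr}) the integrand is at most $C\eps\,\kappa(t_q-s)$ in modulus. This proves Eq.~(\ref{law}).

{\it Finite records.} Let $\Phi_t$ be the statistic started at time $t$. The backward induction above shows that $\varphi=\langle\Phi_0\mid x(0)\rangle$ has $\sum_lo_l(\varphi)\le C$. By Lemma~\ref{l3},
\[
|\langle\Phi_t\mid\mathcal F_s\rangle-p_i|\le Ce^{-\gamma(t-s)/2}\qquad(t\ge s+1).
\]
Consider the martingale $\langle\sum_{t<T}\Phi_t\mid\mathcal F_s\rangle$ for $s=0,1,\dots,T+\lceil t_D\rceil$. It starts within $C$ of $Tp_i$. In each increment the completed windows cancel, a bounded number of windows are current, and the later ones contribute a geometric series. The increments are thus bounded by $C$, and the Azuma--Hoeffding inequality gives Eq.~(\ref{conc}).

\subsection{From statistics to degrees}

\begin{proof}[End of the proof of Theorem~\ref{t1}]
Equation (\ref{law}) for the statistic $h$ gives $\langle h(x_j)\rangle=\mu(\alpha_j,\beta_j)+O(\eps)$. This is $O(d)$ because $\mu(0,0)=0$, and so $|\beta_j|\le Cd\,\alpha_j$. If $k_j\ge1$, then also $\eps\le d\alpha_j$. Expanding $\mu$ gives $\langle h(x_j)\rangle=[\chi+O(d)]\alpha_j$. Summing over the neighbors of $i$ gives Eq.~(\ref{beta}).
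\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Consider the statistics $\varphi_1(x(0))\varphi_2(x(\tau))$ with $\varphi_1,\varphi_2$ smooth. Suppose that all their reduced means have zero derivative at the origin in a direction $(\dot\alpha,\dot\beta)$. Taking $\varphi_2=1$ shows that the stationary density $\pi>0$ has zero derivative in that direction. Taking $\tau=1$ in case (A), or differentiating at $\tau=0$ in case (B), we then obtain, respectively,
\[
\int\pi\,\varphi_1\,(\dot\beta-\dot\alpha h)\,\varphi_2'\circ f=0,\qquad\int\pi\,\varphi_1\,(\dot\beta-\dot\alpha h)\,e\cdot\nabla\varphi_2=0 .
\]
Since $\varphi_1$ and $\varphi_2$ are arbitrary, $\dot\alpha h\equiv\dot\beta$. For nonconstant $h$ this forces $\dot\alpha=\dot\beta=0$. The gradients of these means therefore span the plane, and two of them form a resolving pair.

Now take any resolving pair. For small $d$ the point $(\alpha_i,\beta_i)$ lies in the disc, and the minimizing property gives
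\[
|\hat\alpha_i-\alpha_i|\le C|\hat p_i-P(\alpha_i,\beta_i)|\le C_2\,\big(d^2/K+|\hat p_i-p_i|\big).
\]
Choose $d_0\le1/(5C_2)$. By Eq.~(\ref{conc}) and a union bound, condition (\ref{T}) ensures $|\hat p_i-p_i|\le d/(5C_2K)$ for all $i$, with probability at least $1-\zeta$. Then $|K\hat\alpha_i/d-k_i|\le2/5$, and rounding returns $k_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We use the Fano argument familiar from other network recovery problems \cite{Bento,Hawkes}. Let $\mathcal G_0$ be a star with $K$ leaves together with $N-K-1$ isolated nodes. Choose $n=\lfloor N/4\rfloor$ disjoint pairs of isolated nodes, and form $\mathcal G_q$ by linking the $q$th pair. These graphs have distinct degree vectors.

The path laws for $\mathcal G_q$ and $\mathcal G_0$ differ only on that pair. Its stationary density is bounded above and below by constants under both laws, and the drifts differ by $O(d/K)$. By Girsanov's theorem, the relative entropy is at most $C+CTd^2/K^2$. For uniformly random $q$, Fano's inequality bounds the success probability by $(C+CTd^2/K^2+\log2)/\log n$. This is at most $1/2$ if $c$ is small and $N_0$ is large.
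\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
By Eq.~(\ref{law}), $S_i=s(\alpha_i,\beta_i)+O(\eps)$.

(a) The dynamics commutes with applying $J$ at all nodes, so its unique stationary law is invariant under this operation. Hence $\langle h(x_j)\rangle=0$ and $\beta_i=0$ for all nodes. It follows that
\[
S_i-S_j=[s_\alpha+O(d)]\,\frac dK\,(k_i-k_j)+O(d^2/K),
\]
which gives Eq.~(\ref{rank}) for small $d$. By Eq.~(\ref{conc}) and condition (\ref{T}), all measured scores lie within $|s_\alpha|d/(10K)$ of their stationary values with probability at least $1-\zeta$.

(b) Take the disjoint union of a complete graph of degree $k$ and a star with $k'$ leaves. Require $\max(k,k')=K$ and $|k-k'|=\lfloor c\,dK\rfloor$, with $c=|s_\beta\chi|/(8|s_\alpha|)$. Put $\alpha=dk/K$ and $\alpha'=dk'/K$. By Eq.~(\ref{beta}), a node of the complete graph has $\beta=[\chi+O(d)]\alpha^2$, while the hub of the star has $\beta=O(\eps)$. Their scores differ by
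\[
[s_\beta\chi+O(d)]\,\alpha^2+[s_\alpha+O(d)]\,(\alpha-\alpha')+O(d^2/K).
\]
For small $d$ we have $\alpha\ge d/2$ and $|\alpha-\alpha'|\le c\,d^2$. For large $K$ the first term therefore fixes the sign, whichever of $k$ and $k'$ is larger. One of these two choices reverses the order.
\end{proof}

\section{Explicit implementation\label{sec:example}}

We now show that purely ordinal data can suffice. Take the doubling map with sinusoidal coupling, the standard example of Ref.~\cite{PvST}:
\[
f(x)=2x,\qquad h(x)=\frac{\sin2\pi x}{2\pi},\qquad\psi(x)=\cos2\pi\big(x-\tfrac18\big).
\]
Let $P_1$ and $P_2$ be the probabilities of a rise at lags 1 and 2. Each is a sum of three probabilities of ordinal patterns of length three. They are unchanged by any increasing distortion of the output, even one that differs from node to node.

Since $\psi(x')-\psi(x)=-2\sin\pi(x+x'-\frac14)\,\sin\pi(x'-x)$, all zeros are simple, and the isolated unit rises on the sets
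\[
\tau=1:\ \ (0,\tfrac1{12})\cup(\tfrac5{12},\tfrac34),\qquad
\tau=2:\ \ (0,\tfrac1{20})\cup(\tfrac14,\tfrac13)\cup(\tfrac9{20},\tfrac{13}{20})\cup(\tfrac23,\tfrac{17}{20}).
\]
In particular $P_1(0,0)=5/12$.

Perturb $f$ by $X=\beta-\alpha h$. Because $L_fh=0$, the function $L_fX$ is constant, and by (F2) the density remains uniform to first order. Only the endpoints move. For $\tau=1$, the endpoint $0$ moves by $-X(0)$, and each other endpoint $x$ moves by $-X(x)/3$. For $\tau=2$ put $Y(x)=2X(x)+X(2x)$. The endpoints $0,\frac13,\frac23$ move by $-Y/3$, and the other five by $-Y/5$. The first-order changes are
\begin{align*}
\Delta P_1&=X(0)-\tfrac13\big[X(\tfrac1{12})-X(\tfrac5{12})+X(\tfrac34)\big],\\
\Delta P_2&=\tfrac13\big[Y(0)-Y(\tfrac13)+Y(\tfrac23)\big]-\tfrac15\big[Y(\tfrac1{20})-Y(\tfrac14)-Y(\tfrac9{20})+Y(\tfrac{13}{20})+Y(\tfrac{17}{20})\big].
\end{align*}
The last five points are equally spaced, so both $\sin2\pi x$ and $\sin4\pi x$ sum to zero over them. With $\eta=2\sin\frac\pi{10}-\sin\frac\pi5>0$, we find
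\[
\partial_\alpha P_1=-\frac1{6\pi},\qquad\partial_\beta P_1=\frac23,\qquad\partial_\alpha P_2=\frac1{2\pi}\Big[\frac1{\sqrt3}-\frac25(2+\eta)\Big],\qquad\partial_\beta P_2=\frac25 .
\]
The Jacobian determinant is
\[
\frac1{2\pi}\Big[\frac25-\frac2{3\sqrt3}+\frac{4\eta}{15}\Big],
\]
which is positive because $3\sqrt3>5$. The pair is resolving, so by Theorem~\ref{t2} the ordinal patterns of length three give every degree of every graph. Moreover, the determinant is linear in $h$. The same pair therefore works for all smooth coupling functions outside one hyperplane.

Next consider the complexity of patterns of length two. Up to a positive factor it is $\mathcal H(p)\mathcal J(p)$, where $p=P_1$, $\mathcal H$ is the binary entropy and $\mathcal J$ is the Jensen--Shannon divergence from $(\frac12,\frac12)$. Evaluate at $p=5/12$. Concavity and $\mathcal H(0)=0$ give $\mathcal H'/\mathcal H\le12/5$. Convexity and $\mathcal J(\frac12)=0$ give $\mathcal J'/\mathcal J\le-12$. Hence $\dd\cC/\dd p<0$, so $s_\alpha>0$ and $s_\beta<0$.

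The unit is symmetric. By Theorem~\ref{t4}(a), the complexity strictly increases with the degree on every graph. Replacing $h$ by $-h$ makes it strictly decrease, which is the trend reported in Ref.~\cite{Tlaie}. The direction of the trend thus depends on the unit and its coupling.

Finally, break the symmetry by adding $\nu\cos(4\pi x)/(2\pi)$ to $h$, with $\nu\ne0$ small. Then $s_\alpha$ and $s_\beta$ remain nonzero. By (F2), the $\alpha$-derivative of the density is $-\nu\sin2\pi x$, so $\chi=-\nu/(4\pi)\ne0$. By Theorem~\ref{t4}(b) the complexity now misranks some hubs, while the two rise frequencies still give all degrees exactly.

\section{Conclusions\label{sec:end}}

At weak coupling, the signal of a node determines its degree exactly. The range of $d$ for which this holds is the same for all graphs. At fixed largest degree the required record grows only logarithmically with the number of nodes, and for noisy flows its length is optimal up to a constant. A single complexity measure gives a faithful ranking for symmetric units. In general it mixes the degree of a node with those of its neighbors, and a second statistic separates the two.

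The results have limits. They assume identical units and diffusive coupling. The threshold $d_0$ has not been evaluated, and in case (B) it depends on the noise level. Integer degrees require the calibration of one unit and knowledge of the link strength. Noise-free R\"ossler and Lorenz flows, patterns built from successive maxima, and pulse-coupled neurons are not covered. For the noisy flows a resolving pair always exists, but we have not checked whether a particular ordinal pair or complexity measure is nondegenerate. That question concerns one unit only, and can be settled without any knowledge of the network.

\appendix*
\section{Complexity measure and standard tools}

The ordinal pattern of $D$ samples of an output $\psi$ is the permutation that sorts them \cite{BP}, with ties broken by a fixed rule. Let $p$ be the distribution of patterns, $p_e$ the uniform distribution and $\mathcal H$ the Shannon entropy. The statistical complexity \cite{Lamberti} is a positive constant times
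\[
\mathcal H(p)\,\mathcal J(p),\qquad\mathcal J(p)=\mathcal H\Big(\frac{p+p_e}2\Big)-\frac{\mathcal H(p)+\mathcal H(p_e)}2 .
\]
It is smooth wherever all patterns have positive probability. In case (B) this holds for any continuous nonconstant $\psi$, since transition densities are positive. In case (A) with $D=2$ it holds because $\psi\circ f^\tau-\psi$ has zero mean and finitely many zeros.

The proofs rely on the following known facts.

(F1) A smooth expanding map of a torus has a unique absolutely continuous invariant probability. Its density is smooth and positive, and $L^t1$ converges to it in every $C^r$ norm \cite{Ruelle,Baladi}.

(F2) For smooth circle maps $g$ close enough to an expanding map $f$, there are uniform constants $C$ and $\theta<1$ with $\|L_g^n\varphi-\pi_g\int\varphi\|_{C^1}\le C\theta^n\|\varphi\|_{C^1}$. In a smooth family of such maps, $\pi_g$ depends smoothly on the parameters. Its first-order change under $f\to f+X$ is $-\sum_{n\ge0}L_f^n\big[(L_f(X\pi_f))'\big]$ \cite{Baladi,GL,Response}.

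(F3) Let a probability measure on a finite product of circles have density proportional to a smooth $v>0$ with respect to some product measure, possibly a discrete one. If $\|M(v)\|<1$, then
\[
|\Cov(\varphi_1,\varphi_2)|\le(\delta\varphi_1)^{\top}(I-M(v))^{-1}\,\delta\varphi_2 .
\]
This is the covariance estimate under Dobrushin's condition \cite{Follmer,Georgii}. It takes this form because $M(v)$ bounds Dobrushin's interdependence matrix entrywise, and $\delta_l$ bounds the oscillation in coordinate $l$.

(F4) Let $U_t$ be the semigroup of a diffusion on a fixed flat torus, with noise $\sigma>0$ and smooth drift in a bounded subset of $C^1$. It has a unique stationary density, bounded above and below by uniform positive constants. There are uniform $C,\gamma>0$ with
\[
\sup|\nabla U_t\varphi|\le Ct^{-1/2}e^{-\gamma t}\operatorname{osc}\varphi,\qquad\sup|\nabla U_t\varphi|\le Ce^{-\gamma t}\sup|\nabla\varphi| .
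\]
These bounds combine the short-time gradient estimates of Ref.~\cite{EL} with Doeblin's theorem. When the drift is affine in parameters, analytic perturbation theory \cite{Kato} shows that the stationary means of bounded functions of finitely many samples are smooth in those parameters.

\begin{thebibliography}{99}
\bibitem{Tlaie} A. Tlaie, I. Leyva, R. Sevilla-Escoboza, V. P. Vera-Avila, and I. Sendi\~na-Nadal, Phys. Rev. E {\bf 99}, 012310 (2019); arXiv:1807.09629.
\bibitem{Cultured} A. Tlaie, L. M. Ballesteros-Esteban, I. Leyva, and I. Sendi\~na-Nadal, Chaos Solitons Fractals {\bf 119}, 284 (2019).
\bibitem{Minati} L. Minati {\it et al.}, IEEE Access (2019), doi:10.1109/ACCESS.2019.2957014.
\bibitem{Letellier} C. Letellier {\it et al.}, Node differentiation dynamics along the route to synchronization in complex networks, arXiv:2102.09989.
\bibitem{Almendral} J. A. Almendral, I. Leyva, and I. Sendi\~na-Nadal, Unveiling the connectivity of complex networks using ordinal transition methods, arXiv:2307.05739.
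\bibitem{Eroglu} D. Eroglu, M. Tanzi, S. van Strien, and T. Pereira, Phys. Rev. X {\bf 10}, 021047 (2020).
\bibitem{Topal} I. Topal and D. Eroglu, Reconstructing network dynamics of coupled discrete chaotic units from data, arXiv:2304.02670.
\bibitem{He} J. He, X. Wu, Z. Fan, J. Feng, and T. Huang, arXiv:2610.31155.
\bibitem{PvST} T. Pereira, S. van Strien, and M. Tanzi, Heterogeneously coupled maps: hub dynamics and emergence across connectivity layers, arXiv:1704.06163.
\bibitem{Bian} Z. Bian, J. S. W. Lamb, and T. Pereira, Mean-field and fluctuations for hub dynamics in heterogeneous random networks, arXiv:2408.11178.
\bibitem{Maquera} H. M. C. Maquera, Linear response for self-consistent transfer operators on graphons, arXiv:2611.10167.
\bibitem{ETT} S. Ekstroem, M. Tanzi, and G. Tenaglia, Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos, arXiv:2209.13571.
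\bibitem{LYZ} D. Lacker, L. C. Yeung, and F. Zhou, Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation, arXiv:2409.08882.
\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai, Nonlinearity {\bf 1}, 491 (1988).
\bibitem{Gordin} M. I. Gordin, Soviet Math. Dokl. {\bf 10}, 1174 (1969).
\bibitem{Bento} J. Bento, M. Ibrahimi, and A. Montanari, Information theoretic limits on learning stochastic differential equations, in {\it Proc. IEEE Int. Symp. Information Theory} (2011).
\bibitem{Hawkes} J. Linkerh\"agner, M. Bortolasi, L. Baldassari, M. V. de Hoop, and I. Dokmani\'c, On minimal observation time for recovering latent Hawkes networks, arXiv:2605.08400.
\bibitem{BP} C. Bandt and B. Pompe, Phys. Rev. Lett. {\bf 88}, 174102 (2002).
\bibitem{Lamberti} P. W. Lamberti, M. T. Mart\'in, A. Plastino, and O. A. Rosso, Physica A {\bf 334}, 119 (2004).
\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. {\bf 125}, 239 (1989).
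\bibitem{Baladi} V. Baladi, {\it Positive Transfer Operators and Decay of Correlations} (World Scientific, 2000).
\bibitem{GL} S. Gou\"ezel and C. Liverani, Ergodic Theory Dynam. Systems {\bf 26}, 189 (2006).
\bibitem{Response} V. Baladi, Linear response, or else, in {\it Proc. Int. Congress of Mathematicians} (Seoul, 2014).
\bibitem{Follmer} H. F\"ollmer, J. Funct. Anal. {\bf 46}, 387 (1982).
\bibitem{Georgii} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions} (de Gruyter, 1988), Chap.~8.
\bibitem{EL} K. D. Elworthy and X.-M. Li, J. Funct. Anal. {\bf 125}, 252 (1994).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1966).
\end{thebibliography}

\end{document}
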